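\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{result}{Metatheorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\io{\int_\Omega}
\def\dd{\,\mathrm{d}}
\def\fL{\mathfrak L}
\def\fI{\mathfrak I}
\def\fm{\mathfrak m}
\def\sE{\mathscr E}
\def\cH{\mathcal H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{Int}

\title[A short existence proof for nonlocal Cahn-Hilliard systems]{A short existence proof for Cahn-Hilliard-type systems\\ driven by singular nonlocal operators}
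\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorems of Davoli, Gavioli, and Lombardini for Cahn-Hilliard-type systems with a singular potential and a possibly nonlinear, nonsymmetric integrodifferential operator. The argument involves one approximating sequence and one passage to the limit, and it treats Dirichlet conditions and regional operators together. It uses neither fractional Poincar\'e inequalities nor the Aubin-Lions lemma, and it needs no growth condition on the potential.

In the second part, an elementary identity yields the case of fractional Neumann conditions on Lipschitz sets. We also prove the accompanying uniqueness statement when the nonlocal energy has growth exponent $q=2$, and we show that this statement is false for every $q>2$.
\end{abstract}

\maketitle

{\parskip=0em \tableofcontents}

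\section{Introduction}

The Cahn-Hilliard equation \cite{CH} describes the separation of a binary mixture into its phases. In a bounded open set $\Omega\subset\real^d$, it couples an order parameter $u$ with a chemical potential $w$ through
$$
\partial_t u-\Delta w=0,\qquad w=-\Delta u+F'(u),
$$
where $F$ is a double-well potential. Models with long-range interactions, going back to \cite{GL}, replace one or both Laplacians by nonlocal operators.

This paper concerns the system
\begin{align}
\partial_t u+\fL w=0&\qquad\text{in }\Omega\times(0,T),\label{eq:CH1}\\
w=\fI u+F'(u)&\qquad\text{in }\Omega\times(0,T),\label{eq:CH2}\\
u(0)=u_0&\qquad\text{in }\Omega,\label{eq:CH3}
\end{align}
in the generality introduced by Davoli, Gavioli, and Lombardini \cite{DGL}. Here $\fL$ is an abstract symmetric operator, $\fI$ is modeled on the fractional $q$-Laplacian with $q\ge2$, and $F=\Gamma+\Pi$, where $\Gamma$ is convex and $\pi=\Pi'$ is Lipschitz. Polynomial, logarithmic, and obstacle potentials are all allowed. Our contributions are the following:
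\begin{itemize}
\item one short argument proves both existence theorems of \cite{DGL}, with their energy estimates;
\item the growth condition on $F$, the connectedness of $\Omega$ in the regional case, and the $C^2$ regularity of $\partial\Omega$ in the Neumann case are no longer needed;
\item the uniqueness statement of \cite{DGL} is proved for $q=2$ and disproved for $q>2$.
\end{itemize}

\subsection{Overview of the main results}

Throughout, $\Omega$ is a bounded open set with Lipschitz boundary, and the numbering of \cite{DGL} is that of its arXiv version. The free energy is
\begin{equation}\label{eq:energy}
\sE(u)\coloneqq\iint_Q\Phi(u(x)-u(y))K(x,y)\dd x\dd y+\io F(u)\dd x,
\end{equation}
and $\fI$ is the first variation of the double integral. The function $\Phi$ is comparable to $|\cdot|^q$, but it may be neither convex nor even. We state the results informally here; the assumptions are collected in Section~\ref{sec:prelim}.

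\subsubsection{Dirichlet conditions and regional operators}
We deal with two settings simultaneously:
\begin{itemize}
\item[(D)] $Q=\real^{2d}\setminus(\real^d\setminus\Omega)^2$, and functions on $\Omega$ are extended by zero;
\item[(R)] $Q=\Omega^2$, and the kernel of $\fL$ consists of the constants.
\end{itemize}

\begin{result}\label{meta:1}
Let $u_0$ have finite energy and, in case \textup{(R)}, let its mean be an interior point of $\{\Gamma<+\infty\}$. Then \eqref{eq:CH1}--\eqref{eq:CH3} has a global weak solution satisfying the energy inequality. In case \textup{(R)} the mass is conserved. If $\Phi$ is convex, the energy of this solution is nonincreasing.
\end{result}

The rigorous statement is Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:uniq}, it contains every assertion of \cite[Theorems~3.15 and~4.5]{DGL} except one, namely that $u$ is unique when $\fI$ is strongly monotone and $q>2$. No proof of that assertion can exist, since Proposition~\ref{prop:counter} gives a counterexample in both settings.

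\subsubsection{Fractional Neumann conditions}
The next result is made precise in Corollary~\ref{cor:neumann}, which extends \cite[Corollary~4.16]{DGL}.

\begin{result}\label{meta:2}
Metatheorem~\ref{meta:1} holds for $\fL=(-\Delta)^\sigma$ and $\fI=(-\Delta)^s$ with the homogeneous nonlocal Neumann conditions of \cite{DRV}, and $u$ is unique.
\end{result}

We do not revisit the limit $s\to1$ or the lists of examples in \cite{DGL}.

\subsubsection{Scheme of the proof}
As in \cite{DGL}, we use minimizing movements and the Moreau envelope of $\Gamma$. There, the time step is sent to zero first, new estimates are derived for the resulting solutions, and the regularization is removed in a second limit. The construction is then repeated in the regional case. Three observations shorten this route.

First, the estimates on the singular term and on the mean of $w$ involve only \eqref{eq:CH2} at a fixed time (Lemma~\ref{lem:stat}). They therefore hold for the discrete solutions, whatever the time step. We can thus regularize and discretize with a single index, and no intermediate evolution problem has to be solved.

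Second, the energy only has to be coercive up to a multiple of the squared distance that defines the gradient flow. This follows from $\Gamma\ge0$ and the compactness of the energy space, see \eqref{eq:coercive}, and it gives an existence time independent of $u_0$. It replaces the two Poincar\'e inequalities of \cite[Appendix~A]{DGL} and the lower bound for the regularized potential in \cite[Lemma~2.19]{DGL}. It also makes (D) and (R) differ only by a projection.

Third, we extract weak limits only for the chemical potential and the singular term, and we \emph{define} $u(t)\coloneqq u_0-\int_0^t\fL w$. Strong convergence at every time then follows because the discrete solutions stay in a compact set (Lemma~\ref{lem:limit}). No compactness theorem in Bochner spaces is needed, and neither is the closedness of maximal monotone operators.

For Metatheorem~\ref{meta:2}, the formula for the variance of a random variable replaces the boundary estimates for the kernel and the approximation lemma of \cite[Section~4.2.3 and Appendix~B.2]{DGL}.

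\subsection{Related literature}

An abstract theory of the Cahn-Hilliard equation with constraints was developed in \cite{KNP}. Linear operators with singular kernels were treated in \cite{ABG} in the regional case and in \cite{ASS} in the Dirichlet case, and spectral operators in \cite{CGS,BGS}. Gradient flows of general nonconvex functionals are studied in \cite{RS}; we do not use that theory.

The closest works are \cite{DGL} and the later paper \cite{AT}, which concerns linear regional operators and variable mobility. In both, as in \cite{CGS}, the potential is regularized first and the regularized problem is then discretized in time. The recent paper \cite{BF} obtains existence under Neumann conditions from the argument of \cite{DGL}.

The individual tools below are known. Minimizing movements are due to De Giorgi, see \cite{AGS}. Testing with the Yosida approximation is a classical device \cite{Brezis}, also used in \cite{DGL}, and the bound on the mean is a variant of the one in \cite[Section~5]{KNP}. An Ehrling inequality appears as a hypothesis for existence in \cite{AT}, and weaker growth conditions on $F$ are discussed in \cite[Remark~2.22]{DGL}. The regional kernel for the Neumann problem was found in \cite{Aba}. For functions satisfying the Neumann condition, identity \eqref{eq:variance} is \cite[Lemma~A.2]{AFR}; see also \cite{Von} and \cite[Lemma~2.8]{BF}. Non-uniqueness from zero data is known for fractional equations with non-Lipschitz sources \cite{BBDG}. In our example the source is Lipschitz, and the loss of uniqueness comes from the unboundedness of $\fL$.

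\section{Preliminaries and assumptions}\label{sec:prelim}

We write $H\coloneqq L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $\fm(v)$ for the mean of $v$ over $\Omega$. The orthogonal projection $P$ on $H$ is defined by
$$
Pv\coloneqq v\quad\text{in case (D)},\qquad Pv\coloneqq v-\fm(v)\quad\text{in case (R)}.
$$

\subsection{Duality}

\begin{hypo}\label{hyp:L}
$X_0$ is a Hilbert space, continuously and densely embedded in $PH$. We set $X\coloneqq X_0$ in case (D) and $X\coloneqq X_0\oplus\real$ in case (R), with $\|w\|_X^2\coloneqq\|Pw\|_{X_0}^2+\|w-Pw\|^2$. The operator $\fL:X\to X'$ is given by $\langle\fL w,\psi\rangle\coloneqq(Pw,P\psi)_{X_0}$.
\end{hypo}

This covers any bounded, symmetric, coercive bilinear form on $X_0$: as in \cite{DGL}, one takes the form as the inner product. Since $X$ is dense in $H$, we have $H\hookrightarrow X'$. The operator $\fL$ is $P$ followed by the Riesz map of $X$. Hence every element of $PH$ equals $\fL\omega$ for exactly one $\omega\in X_0$, and
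\begin{equation}\label{eq:riesz}
\|\fL w\|_{X'}=\|Pw\|_X,\qquad(\fL w,v)_{X'}=(Pw,v)\qquad\text{for }w\in X,\ v\in H.
\end{equation}

\subsection{The nonlocal operator}

\begin{hypo}\label{hyp:I}
Let $q\ge2$, $\Lambda\ge1$, $s\in(0,1)$, and $\varrho>0$.
\begin{enumerate}[(i)]
\item $\Phi(r)=\int_0^r\phi$, where $\phi$ is continuous and $\Lambda^{-1}|r|^q\le\phi(r)r\le\Lambda|r|^q$ for all $r\in\real$.
\item $K:Q\to[0,+\infty]$ is Borel, and $K(x,y)\ge\Lambda^{-1}|x-y|^{-d-sq}$ for $x,y\in\Omega$ with $0<|x-y|<\varrho$.
\item In case (D), $\min\{1,|x-y|^q\}K(x,y)$ is integrable on $Q$. In case (R), the function $|x-y|^q(K(x,y)+K(y,x))$ is integrable on $\Omega'\times\Omega$ for every $\Omega'\subset\subset\Omega$.
\end{enumerate}
\end{hypo}

Let $\nu$ be the $\sigma$-finite measure $K\dd x\dd y$ on $Q$, and let $Dv(x,y)\coloneqq v(x)-v(y)$. We define
$$
[v]\coloneqq\|Dv\|_{L^q(\nu)},\qquad V\coloneqq\{v\in L^q(\Omega):[v]<+\infty\},\qquad\|v\|_V\coloneqq\|v\|_{L^q(\Omega)}+[v],
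$$
and
$$
\langle\fI v,\psi\rangle\coloneqq\int_Q\phi(Dv)\,D\psi\dd\nu\qquad\text{for }v,\psi\in V.
$$
By H\"older's inequality, $|\langle\fI v,\psi\rangle|\le\Lambda[v]^{q-1}[\psi]$. By dominated convergence, $\fI v$ is the G\^ateaux derivative of $v\mapsto\int_Q\Phi(Dv)\dd\nu$. By Fatou's lemma, this functional and $[\,\cdot\,]$ are lower semicontinuous under convergence in $H$.

\begin{lemma}\label{lem:V}
The space $V$ is separable, reflexive, and dense in $H$. Moreover:
\begin{enumerate}[\upshape(i)]
\item closed balls of $V$ are compact in $L^q(\Omega)$, hence in $H$;
\item if $|\cdot|_*$ is a continuous norm on $H$ and $\varepsilon>0$, there is $C_\varepsilon$ such that
\begin{equation}\label{eq:ehrling}
\|v\|_{L^q(\Omega)}\le\varepsilon[v]+C_\varepsilon|v|_*\qquad\text{for every }v\in V;
\end{equation}
\item if $v_n$ is bounded in $V$ and $v_n\to v$ in $H$, then $\langle\fI v_n,\psi\rangle\to\langle\fI v,\psi\rangle$ for every $\psi\in V$.
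\end{enumerate}
\end{lemma}

\begin{proof}
The map $v\mapsto(v,Dv)$ identifies $V$ with a closed subspace of $L^q(\Omega)\times L^q(\nu)$, and $V\supset C_c^\infty(\Omega)$ by Hypothesis~\ref{hyp:I}\,(iii). This proves the first sentence.

(i) For $x\in\Omega$ and $r<\varrho$, let $M_rv(x)$ be the mean of $v$ over $\Omega\cap B_r(x)$. This set has measure at least $cr^d$, because $\partial\Omega$ is Lipschitz. Jensen's inequality and Hypothesis~\ref{hyp:I}\,(ii) give
\begin{equation}\label{eq:average}
\|v-M_rv\|_{L^q(\Omega)}^q\le c^{-1}\Lambda\,r^{sq}[v]^q.
\end{equation}
The integral operator $M_r$ has a bounded kernel, so it is compact on $L^q(\Omega)$. Thus the embedding $V\hookrightarrow L^q(\Omega)$ is a norm limit of compact operators. Balls are closed by Fatou's lemma.

(ii) Otherwise there are $v_n$ with $\|v_n\|_{L^q(\Omega)}=1$, $[v_n]\le1/\varepsilon$, and $|v_n|_*\to0$. By (i), a subsequence converges in $L^q(\Omega)$, and the limit has norm one and is zero.

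(iii) Every subsequence has a further subsequence along which $\phi(Dv_n)\to\phi(Dv)$ holds $\nu$-almost everywhere. These functions are bounded in $L^{q'}(\nu)$, with $q'=q/(q-1)$. For exponents in $(1,\infty)$, a bounded sequence that converges almost everywhere converges weakly to the same limit.
\end{proof}

\subsection{Assumptions on the potential}

\begin{hypo}\label{hyp:F}
$F=\Gamma+\Pi$, where $\Gamma:\real\to[0,+\infty]$ is convex and lower semicontinuous with $\Gamma(0)=0$, and $\Pi(r)=\int_0^r\pi$ for a $C_\pi$-Lipschitz function $\pi$ with $\pi(0)=0$.
\end{hypo}

We write $\dom\Gamma\coloneqq\{\Gamma<+\infty\}$ and use the Moreau envelopes
$$
\Gamma_n(r)\coloneqq\inf_{r'\in\real}\Big\{\Gamma(r')+\frac n2|r-r'|^2\Big\}.
$$
They are convex and of class $C^1$, their derivatives $\gamma_n$ are Lipschitz, and $0\le\Gamma_n\uparrow\Gamma$ pointwise \cite[Propositions~2.6 and~2.11]{Brezis}. In particular $\Gamma_n(0)=\gamma_n(0)=0$. If $S$ has finite measure and $f_n\to f$ in $L^2(S)$, then
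\begin{equation}\label{eq:lsc}
\int_S\Gamma(f)\le\liminf_{n\to\infty}\int_S\Gamma_n(f_n).
\end{equation}
Indeed, for fixed $j$ the right-hand side is at least $\lim_n\int_S\Gamma_j(f_n)=\int_S\Gamma_j(f)$, and we let $j\to\infty$.

Let $\sE_n\le\sE$ be the energy \eqref{eq:energy} with $\Gamma_n$ in place of $\Gamma$. Since $\Gamma_n\ge0$ and $q\ge2$, we have $\sE_n(v)\ge([v]^2-1)/(\Lambda q)-C_\pi\|v\|^2/2$. By \eqref{eq:ehrling} with $|\cdot|_*=\|\cdot\|_{X'}$ and $\varepsilon$ small, there are $c_0,C_0>0$, independent of $n$, such that
\begin{equation}\label{eq:coercive}
\sE_n(v)\ge c_0\|v\|_V^2-C_0\big(1+\|v\|_{X'}^2\big)\qquad\text{for every }v\in V.
\end{equation}

\section{Dirichlet conditions and regional operators}

Hypotheses~\ref{hyp:L}, \ref{hyp:I}, and~\ref{hyp:F} are in force in this section.

\subsection{Main results}

\begin{definition}[Weak solution]\label{def:sol}
A triple $(u,w,\zeta)$ is a solution on $(0,T)$ with datum $u_0$ if
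$$
u\in L^\infty(0,T;V)\cap W^{1,2}(0,T;X'),\qquad w\in L^2(0,T;X),\qquad\zeta\in L^2(0,T;H),
$$
$u(0)=u_0$, $\zeta\in\partial\Gamma(u)$ almost everywhere in $\Omega\times(0,T)$, and, for almost every $t$,
\begin{align}
\partial_tu+\fL w=0&\qquad\text{in }X',\label{eq:w1}\\
w=\fI u+\zeta+\pi(u)&\qquad\text{in }V'.\label{eq:w2}
\end{align}
A global solution is a triple on $(0,+\infty)$ that is a solution on $(0,T)$ for every $T>0$.
\end{definition}

In case (R), testing \eqref{eq:w1} with $1$ shows that every solution conserves its mass. Thus, in both cases,
\begin{equation}\label{eq:mass}
u(t)-u_0\in PH\qquad\text{for every }t.
\end{equation}

\begin{theorem}[Existence]\label{thm:main}
Let $u_0\in V$ with $\Gamma(u_0)\in L^1(\Omega)$. In case \textup{(R)}, assume also that $m\coloneqq\fm(u_0)\in\Int\dom\Gamma$. Then there is a global solution with datum $u_0$ such that
\begin{equation}\label{eq:EI}
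\frac12\int_0^t\|Pw\|_X^2\dd r+\sE(u(t))\le\sE(u_0)\qquad\text{for every }t\ge0.
\end{equation}
If $\phi$ is nondecreasing, this solution also satisfies
\begin{equation}\label{eq:mono}
\sE(u(t_1))\le\sE(u(t_0))\qquad\text{for all }0\le t_0\le t_1.
\end{equation}
\end{theorem}

By \eqref{eq:average}, the first two conditions on $u_0$ amount to $u_0\in H$ and $\sE(u_0)<+\infty$. For uniqueness we need the strong monotonicity condition
\begin{equation}\label{eq:strong}
(\phi(r_1)-\phi(r_2))(r_1-r_2)\ge\Lambda^{-1}|r_1-r_2|^q\qquad\text{for all }r_1,r_2\in\real.
\end{equation}

\begin{theorem}[Uniqueness]\label{thm:uniq}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If \eqref{eq:strong} holds and $q=2$, then $u$ is determined by $u_0$.
\item For every $q$, the function $u$ determines $Pw$. It also determines $w$ and $\zeta$ in case \textup{(D)}, and in case \textup{(R)} if $\Gamma$ is differentiable.
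\item In case \textup{(R)}, if $\partial\Gamma(m)$ has more than one element, the constant datum $m$ admits several solutions.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with an estimate in which time plays no role.

\begin{lemma}\label{lem:stat}
Let $v\in V$ and $w\in X$ satisfy $w=\fI v+\gamma_n(v)+\pi(v)$ in $V'$, with $\fm(v)=m$ in case \textup{(R)}. Then
$$
\|\gamma_n(v)\|+\|w\|_X\le C(1+\|v\|)\big(1+\|v\|+\|Pw\|_X\big),
$$
where $C$ is independent of $n$, $v$, and $w$.
\end{lemma}

\begin{proof}
Set $\zeta\coloneqq\gamma_n(v)$. Since $\gamma_n$ is Lipschitz and vanishes at $0$, we have $P\zeta\in V$. Since $\gamma_n$ is nondecreasing, $\phi(Dv)\,D\zeta\ge0$, so that $\langle\fI v,P\zeta\rangle\ge0$. Testing the equation with $P\zeta$ gives
$$
\|P\zeta\|\le\|Pw\|+C_\pi\|v\|,
$$
which settles case (D).

In case (R), fix $\delta>0$ with $\Gamma(m\pm\delta)<+\infty$. By convexity,
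$$
\zeta\,(m\pm\delta-v)\le\Gamma_n(m\pm\delta)-\Gamma_n(v)\le\Gamma(m\pm\delta).
$$
We integrate over $\Omega$ and use $(\zeta,v-m)=(P\zeta,v)$ to obtain
$$
\pm\delta|\Omega|\,\fm(\zeta)\le|\Omega|\,\Gamma(m\pm\delta)+\|P\zeta\|\,\|v\|.
$$
This bounds $\fm(\zeta)$. Finally, testing the equation with $1$ gives $\fm(w)=\fm(\zeta+\pi(v))$.
\end{proof}

The next lemma carries out the passage to the limit.

\begin{lemma}\label{lem:limit}
Let $u_n:[0,T]\to V$ be measurable and let $w_n\in L^2(0,T;X)$. Assume that
\begin{enumerate}[\upshape(a)]
\item $\sup_t\|u_n(t)\|_V+\|Pw_n\|_{L^2(0,T;X)}$ is bounded;
\item $w_n=\fI u_n+\gamma_n(u_n)+\pi(u_n)$ for almost every $t$, with $\fm(u_n)=m$ in case \textup{(R)};
\item $u_n(t)+\int_0^t\fL w_n\dd r\to u_0$ in $X'$ for every $t$.
\end{enumerate}
Then there is a solution $(u,w,\zeta)$ on $(0,T)$ with datum $u_0$ and $u\in C([0,T];H)$ such that, along a subsequence, $w_n\rightharpoonup w$ in $L^2(0,T;X)$ and
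\begin{equation}\label{eq:conv}
u_n(t)\to u(t)\ \text{ in }H,\qquad\sE(u(t))\le\liminf_{n\to\infty}\sE_n(u_n(t))\qquad\text{for every }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stat}, along a subsequence $w_n\rightharpoonup w$ in $L^2(0,T;X)$ and $\zeta_n\coloneqq\gamma_n(u_n)\rightharpoonup\zeta$ in $L^2(0,T;H)$. Define
$$
u(t)\coloneqq u_0-\int_0^t\fL w\dd r\in X'.
$$
Then \eqref{eq:w1} and the initial condition hold, and $u_n(t)\rightharpoonup u(t)$ in $X'$ for every $t$, by (c).

All the $u_n(t)$ lie in one closed ball $\mathcal B$ of $V$, which is compact in $H$. Every cluster point of $u_n(t)$ in $H$ must equal $u(t)$. Hence $u(t)\in\mathcal B$ and $u_n(t)\to u(t)$ in $H$ for every $t$, and also in $L^2(0,T;H)$ by dominated convergence. On $\mathcal B$, the topologies of $X'$ and $H$ coincide. So $u$ is continuous in $H$, hence weakly continuous in $V$, and $u\in L^\infty(0,T;V)$. The inequality in \eqref{eq:conv} follows from Fatou's lemma, \eqref{eq:lsc}, and the continuity of $v\mapsto\io\Pi(v)$ on $H$.

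Fix $\psi\in V$. By Lemma~\ref{lem:V}\,(iii), $\langle\fI u_n(t),\psi\rangle\to\langle\fI u(t),\psi\rangle$ pointwise and boundedly in $t$. Thus each term of (b), applied to $\psi$, converges weakly in $L^2(0,T)$. Since $V$ is separable, \eqref{eq:w2} follows.

It remains to identify $\zeta$. For $r\in\dom\Gamma$, convexity gives $\Gamma_n(u_n)+\zeta_n(r-u_n)\le\Gamma(r)$. We integrate over an arbitrary measurable subset of $\Omega\times(0,T)$ and pass to the limit, using \eqref{eq:lsc}. This yields
$$
\Gamma(u)+\zeta\,(r-u)\le\Gamma(r)\qquad\text{almost everywhere.}
$$
Outside one null set, this holds for all $r$ in a countable dense subset of $\dom\Gamma$. It then holds for all $r$, because $\Gamma$ is continuous on its domain. Hence $\zeta\in\partial\Gamma(u)$.
\end{proof}

We now construct the solution. Set $T\coloneqq1/(8C_0)$, with $C_0$ as in \eqref{eq:coercive}. This time does not depend on $u_0$.

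\smallskip
\textbf{Step 1: the scheme.}
Let $\tau\coloneqq T/n$ and $u^0\coloneqq u_0$. For $k=1,\dots,n$, let $u^k$ minimize
$$
\sE_n(v)+\frac1{2\tau}\|v-u^{k-1}\|_{X'}^2\qquad\text{among }v\in V\text{ with }v-u_0\in PH.
$$
Since $1/(2\tau)\ge4C_0$, by \eqref{eq:coercive} this functional is at least $c_0\|v\|_V^2-C_0(1+2\|u^{k-1}\|_{X'}^2)$. It is lower semicontinuous in $H$, so a minimizer exists by Lemma~\ref{lem:V}\,(i).

Let $\omega^k\in X_0$ solve $\tau\fL\omega^k=u^{k-1}-u^k$. By minimality and \eqref{eq:riesz}, the functional $\fI u^k+\gamma_n(u^k)+\pi(u^k)-\omega^k$ vanishes on $V\cap PH$. It is therefore zero in case (D), and it is represented by a constant function in case (R). Adding that constant to $\omega^k$, we obtain $w^k\in X$ with
\begin{equation}\label{eq:discrete}
u^k=u^{k-1}-\tau\fL w^k,\qquad w^k=\fI u^k+\gamma_n(u^k)+\pi(u^k).
\end{equation}
Comparison with $v=u^{k-1}$ gives
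\begin{equation}\label{eq:decay}
\frac\tau2\|Pw^k\|_X^2+\sE_n(u^k)\le\sE_n(u^{k-1}).
\end{equation}
We set $u_n(0)\coloneqq u_0$ and $(u_n,w_n)\coloneqq(u^k,w^k)$ on $((k-1)\tau,k\tau]$.

\smallskip
\textbf{Step 2: the uniform bound.}
Let $I_k\coloneqq\int_0^{k\tau}\|Pw_n\|_X^2\dd r$. Summing \eqref{eq:decay} and the first equation in \eqref{eq:discrete}, we find
\begin{equation}\label{eq:sum}
\frac12I_k+\sE_n(u^k)\le\sE(u_0),\qquad u^k=u_0-\int_0^{k\tau}\fL w_n\dd r.
\end{equation}
In particular $\|u^k\|_{X'}^2\le2\|u_0\|_{X'}^2+2TI_k$. Since $2C_0T=1/4$, inequality \eqref{eq:coercive} yields
\begin{equation}\label{eq:bound}
\frac14I_k+c_0\|u^k\|_V^2\le\sE(u_0)+C_0\big(1+2\|u_0\|_{X'}^2\big).
\end{equation}

\smallskip
\textbf{Step 3: the limit.}
Conditions (a) and (b) of Lemma~\ref{lem:limit} are \eqref{eq:bound} and \eqref{eq:discrete}. Condition (c) follows from \eqref{eq:sum}, because $\|\int_t^{k\tau}\fL w_n\dd r\|_{X'}\le\sqrt{\tau I_n}$ for $t\in((k-1)\tau,k\tau]$. We obtain a solution on $(0,T)$. By \eqref{eq:sum}, \eqref{eq:conv}, and the weak lower semicontinuity of the norm, it satisfies \eqref{eq:EI} on $[0,T]$.

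\smallskip
\textbf{Step 4: monotonicity of the energy.}
Let $\phi$ be nondecreasing, so that $\sE_n+\frac{C_\pi}2\|\cdot\|^2$ is convex on $V$. Fix $0\le t_0<t_0+h\le t_1\le T$. For $r\in(t_0,t_0+h)$, by \eqref{eq:decay}, convexity, and \eqref{eq:discrete},
$$
\sE_n(u_n(t_1))\le\sE_n(u_n(r))\le\sE(u(t_0))+\big(w_n(r),u_n(r)-u(t_0)\big)+\frac{C_\pi}2\|u_n(r)-u(t_0)\|^2.
$$
We average in $r$ and let $n\to\infty$. By \eqref{eq:riesz}, \eqref{eq:w1}, and \eqref{eq:mass},
$$
\int_{t_0}^{t_0+h}\big(w,u-u(t_0)\big)\dd r=-\frac12\|u(t_0+h)-u(t_0)\|_{X'}^2\le0.
$$
Therefore
$$
\sE(u(t_1))\le\sE(u(t_0))+\frac{C_\pi}{2h}\int_{t_0}^{t_0+h}\|u-u(t_0)\|^2\dd r.
$$
Since $u\in C([0,T];H)$, letting $h\to0$ proves \eqref{eq:mono} on $[0,T]$.

\smallskip
\textbf{Step 5: global solution.}
By \eqref{eq:EI} and \eqref{eq:mass}, $u(T)$ satisfies the assumptions made on $u_0$. We repeat the construction on $[T,2T]$, $[2T,3T]$, and so on. Both \eqref{eq:EI} and \eqref{eq:mono} are preserved when the pieces are joined. \qed

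\subsection{Proof of Theorem~\ref{thm:uniq}}

(i) Take two solutions with the same datum. By \eqref{eq:mass}, $z\coloneqq u_1-u_2$ takes values in $PH$. Then \eqref{eq:riesz} and \eqref{eq:w1} give $\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_{X'}^2=-(w_1-w_2,z)$. By \eqref{eq:w2}, \eqref{eq:strong}, and the monotonicity of $\partial\Gamma$,
\begin{equation}\label{eq:diff}
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_{X'}^2+\frac1\Lambda[z]^q\le-\big(\pi(u_1)-\pi(u_2),z\big)\le C_\pi\|z\|^2.
\end{equation}
By \eqref{eq:ehrling}, the right-hand side is at most $\Lambda^{-1}[z]^2+C\|z\|_{X'}^2$. If $q=2$, Gr\"onwall's inequality gives $z=0$.

(ii) Equation \eqref{eq:w1} determines $Pw$. In case (D), $w=Pw$, and \eqref{eq:w2} determines $\zeta$ because $V$ is dense in $H$. In case (R) with $\Gamma$ differentiable, $\zeta=\Gamma'(u)$ and $\fm(w)=\fm(\zeta+\pi(u))$.

(iii) The constant triple $(m,\xi+\pi(m),\xi)$ is a solution for every $\xi\in\partial\Gamma(m)$. \qed

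\begin{remark}
Inequality \eqref{eq:diff} gives uniqueness for every $q$ if $\pi$ is nondecreasing, or if $X_0=PH$, which is the Allen-Cahn case. In general, for $q>2$ the term $[z]^q$ cannot absorb a multiple of $[z]^2$ when $z$ is small. This is the gap in Step~5 of the proofs of \cite[Theorems~3.15 and~4.5]{DGL}, and Appendix~\ref{sec:counter} shows that it cannot be filled. We do not decide whether uniqueness holds for $q>2$ and particular operators such as $\fL=-\Delta$.
\end{remark}

\section{Fractional Neumann boundary conditions}

Let $s,\sigma\in(0,1)$ and $\Omega^c\coloneqq\real^d\setminus\overline\Omega$. Set $j_s(x,y)\coloneqq|x-y|^{-d-2s}$ and
$$
a_s(u,\psi)\coloneqq\frac{1-s}2\iint_{\real^{2d}\setminus(\Omega^c)^2}Du\,D\psi\,j_s\dd x\dd y.
$$
Let $\cH^s_\Omega$ be the space of measurable $u:\real^d\to\real$ with $\|u|_\Omega\|^2+a_s(u,u)<+\infty$, normed by the square root of this quantity. Elements of $H$ act on $\cH^s_\Omega$ by integration over $\Omega$. The following is the notion of solution in \cite[Definition~4.10]{DGL}.

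\begin{definition}\label{def:neu}
A triple $(u,w,\zeta)$ solves the Neumann problem on $(0,T)$ with datum $u_0$ if
$$
u\in L^\infty(0,T;\cH^s_\Omega),\quad u|_\Omega\in W^{1,2}(0,T;(\cH^\sigma_\Omega)'),\quad w\in L^2(0,T;\cH^\sigma_\Omega),\quad\zeta\in L^2(0,T;H),
$$
$u|_\Omega(0)=u_0$, $\zeta\in\partial\Gamma(u)$ almost everywhere in $\Omega\times(0,T)$, and, for almost every $t$,
$$
\partial_t(u|_\Omega)+a_\sigma(w,\cdot)=0\ \text{ in }(\cH^\sigma_\Omega)',\qquad w|_\Omega=a_s(u,\cdot)+\zeta+\pi(u|_\Omega)\ \text{ in }(\cH^s_\Omega)'.
$$
\end{definition}

For $z\in\Omega^c$, let $N_s(z)\coloneqq\io j_s(x,z)\dd x$. We extend $v\in H$ to $\real^d$ by
$$
E_sv(z)\coloneqq\frac1{N_s(z)}\io v(x)j_s(x,z)\dd x\qquad\text{for }z\in\Omega^c.
$$
The Neumann condition of \cite{DRV}, namely $\io(u(z)-u(x))j_s(x,z)\dd x=0$ in $\Omega^c$, says exactly that $u=E_s(u|_\Omega)$. Let $V_s$ be the space $V$ of case (R) with $q=2$ and kernel
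$$
K_s(x,y)\coloneqq\frac{1-s}2\bigg(j_s(x,y)+\int_{\Omega^c}\frac{j_s(x,z)j_s(y,z)}{N_s(z)}\dd z\bigg).
$$

\begin{coro}[Existence and uniqueness]\label{cor:neumann}
Assume Hypothesis~\ref{hyp:F}, and let $u_0\in V_s$ with $\Gamma(u_0)\in L^1(\Omega)$ and $\fm(u_0)\in\Int\dom\Gamma$. Then the Neumann problem has a global solution, and $u$ is unique. The mass is conserved, the energy $\sE(u)=\frac12a_s(u,u)+\io F(u)\dd x$ is nonincreasing, and
$$
\frac12\int_0^ta_\sigma(w,w)\dd r+\sE(u(t))\le\sE(E_su_0)\qquad\text{for every }t\ge0.
$$
The statements on $w$ and $\zeta$ in Theorem~\ref{thm:uniq} hold as in case \textup{(R)}.
\end{coro}

\begin{proof}
Let $u:\real^d\to\real$ be measurable with $v\coloneqq u|_\Omega\in H$, and let $z\in\Omega^c$. The variance formula for the probability density $j_s(\cdot,z)/N_s(z)$ on $\Omega$ reads
$$
\io|v(x)-u(z)|^2j_s(x,z)\dd x=\iint_{\Omega^2}|Dv|^2\,\frac{j_s(x,z)j_s(y,z)}{2N_s(z)}\dd x\dd y+N_s(z)|u(z)-E_sv(z)|^2.
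$$
Integrating in $z$, we obtain
\begin{equation}\label{eq:variance}
a_s(u,u)=\iint_{\Omega^2}|Dv|^2K_s\dd x\dd y+(1-s)\int_{\Omega^c}N_s\,|u-E_sv|^2\dd z.
\end{equation}

Apply \eqref{eq:variance} to functions in $C_c^\infty(\real^d)$ that agree in $\Omega$ with the coordinates. This gives $\iint_{\Omega^2}|x-y|^2K_s<+\infty$. Since $K_s\ge\frac{1-s}2j_s$, Hypothesis~\ref{hyp:I} holds with $K=K_s$, $q=2$, and $\phi(r)=r$. Next, $K_\sigma$ is bounded below on $\Omega^2$ by a positive constant, and $2|\Omega|\,\|Pw\|^2=\iint_{\Omega^2}|Dw|^2$. Hence $X_0\coloneqq PV_\sigma$, with squared norm $\iint_{\Omega^2}|Dw|^2K_\sigma$, satisfies Hypothesis~\ref{hyp:L}, and $X=V_\sigma$.

By \eqref{eq:variance} and polarization, $\cH^s_\Omega$ is the orthogonal sum of $E_sV_s$ and of the subspace $Z_s$ of functions vanishing in $\Omega$. The same holds for $\sigma$. On test functions in $Z_\sigma$ and $Z_s$, the equations of Definition~\ref{def:neu} say that $w=E_\sigma(w|_\Omega)$ and $u=E_s(u|_\Omega)$. On test functions in $E_\sigma V_\sigma$ and $E_sV_s$, they are \eqref{eq:w1} and \eqref{eq:w2} for the restrictions to $\Omega$. So the solutions of the Neumann problem are exactly the triples $(E_su,E_\sigma w,\zeta)$ with $(u,w,\zeta)$ as in Definition~\ref{def:sol}. The energies agree by \eqref{eq:variance}, and Theorems~\ref{thm:main} and~\ref{thm:uniq} apply.
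\end{proof}

\appendix

\section{Non-uniqueness for $q>2$}\label{sec:counter}

Nothing above depends on this appendix. The example satisfies all the assumptions of \cite{DGL}, including the connectedness of $\Omega$ and the growth condition on $F$.

Fix $q>2$ and let $d=1$, $\Omega=(-2,2)$, and
$$
\phi(r)=|r|^{q-2}r,\qquad K(x,y)=\kappa(|x-y|),\qquad\kappa(r)=r^{1-q}\chi_{(0,1/2)}(r).
$$
Hypothesis~\ref{hyp:I} and \eqref{eq:strong} hold with $s=1-2/q$ and $\Lambda=2^{q-2}$. Let $\Gamma=0$ and $\pi(r)=-\max\{-1,\min\{r,1\}\}$, so that $F(r)\ge-|r|$. Finally, for $M>0$, let
$$
\mu(x)=\frac M{\big||x|-1\big|},\qquad\|w\|_{X_0}^2=\io\mu w^2\dd x,\qquad X_0=\{w\in PH:\|w\|_{X_0}<+\infty\}.
$$
Hypothesis~\ref{hyp:L} holds, since $\mu\ge M$ and the functions in $PH$ that vanish near $\pm1$ are dense in $PH$.

\begin{proposition}\label{prop:counter}
For $M$ large, in both cases \textup{(D)} and \textup{(R)}, some datum $u_0\in V$ admits two global solutions with different components $u$.
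\end{proposition}

\begin{proof}
Suppose that $u$ is unique for every datum. We will construct a nonzero solution with datum $0$. This is a contradiction, because $(0,0,0)$ is a solution.

\smallskip
\textbf{Step 1: a subsolution.}
For $0<t\le1/4$, let $b(\cdot,t)$ be the odd function equal to $\varepsilon(t-|x-1|)_+$ for $x\ge0$. We claim that, for some $\varepsilon\in(0,1)$ and all large $M$,
\begin{equation}\label{eq:sub}
\mu^{-1}\partial_tb+\fI b\le b/2\qquad\text{almost everywhere in }(0,2)\times(0,1/4).
\end{equation}
Since $b$ is Lipschitz and vanishes for $|x|>5/4$, in both cases $\fI b$ is the bounded function
$$
\fI b(x)=2\int_{|y-x|<1/2}\phi\Big(\frac{b(x)-b(y)}{|x-y|}\Big)\dd y.
$$
If $x>0$ and $|x-1|>t$, then $b=\partial_tb=0$ and $\fI b\le0$, so \eqref{eq:sub} holds. If $x=1+t\xi$ with $|\xi|<1$, set
$$
p(\xi)\coloneqq(1-|\xi|)_+,\qquad g(\xi)\coloneqq\int_\real\phi\Big(\frac{p(\xi)-p(\eta)}{|\xi-\eta|}\Big)\dd\eta.
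$$
The integrand is nonnegative for $|\eta-\xi|\ge2$, and $1/(2t)\ge2$. Hence
$$
\mu^{-1}\partial_tb+\fI b\le\varepsilon t\big(M^{-1}+2\varepsilon^{q-2}g(\xi)\big),\qquad b=\varepsilon t\,p(\xi).
$$
By dominated convergence $g$ is continuous, and $g(\pm1)<0$. So $2\varepsilon^{q-2}g<p/2$ on $[-1,1]$ for $\varepsilon$ small, and \eqref{eq:sub} follows for $M$ large.

\smallskip
\textbf{Step 2: comparison.}
Let $0<\delta<1/8$, and let $u$ be the solution that starts from $b(\delta)$ at time $\delta$. We claim that $u\ge b$ in $(0,2)\times[\delta,1/4]$.

By uniqueness, $u$ is odd in $x$, and then so is $w$, by \eqref{eq:w2}. Every odd function in $L^2(\mu\dd x)$ belongs to $X_0$. Thus \eqref{eq:w1} means that $\partial_tu=-\mu w$, a function in $L^2(\delta,1/4;L^2(\mu^{-1}\dd x))$. Set
$$
z\coloneqq b-u,\qquad\psi\coloneqq z_+\chi_{(0,\infty)},\qquad Y(t)\coloneqq\io\mu^{-1}\psi^2\dd x.
$$
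For $x,y>0$ we have $|D\psi(x,-y)|\le|Dz(x,y)|+|Dz(x,-y)|$ and $\kappa(x+y)\le\kappa(|x-y|)$. Since $|D\psi|\le|Dz|$ for points of the same sign, it follows that $\psi\in V$. By \eqref{eq:sub} and \eqref{eq:w2},
\begin{equation}\label{eq:Y}
\frac12Y'+\iint_Q\Theta\dd x\dd y\le\big(b/2+\pi(u),\psi\big),\qquad\Theta\coloneqq\big(\phi(Db)-\phi(Du)\big)D\psi\,K.
\end{equation}

The function $\Theta$ is symmetric and vanishes when both variables are negative. When both are positive, \eqref{eq:strong} gives $\Theta\ge\Lambda^{-1}|D\psi|^qK$. For the mixed terms, let $x,y>0$ with $x+y<1/2$. Then $b$ vanishes at $x$ and $\pm y$, so that
$$
\Theta(x,-y)=\phi(z(x)+z(y))\,z_+(x)\,\kappa(x+y).
$$
This is negative only if $z(y)<-z(x)<0$, and in that case
$$
\Theta(x,y)=\phi(z(x)-z(y))\,z(x)\,\kappa(|x-y|)\ge-\Theta(x,-y).
$$
The set of such pairs $(x,y)$ is disjoint from its transpose and from $A^2$, where $A\coloneqq(1/2,3/2)$. Therefore
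$$
\iint_Q\Theta\dd x\dd y\ge\Lambda^{-1}\iint_{A^2}|D\psi|^qK\dd x\dd y.
$$

Where $\psi>0$ we have $u<b\le1$, so $\pi(u)\le-u$ and $(b/2+\pi(u))\psi\le(\psi-b/2)\psi$. For $|x-1|\ge\delta/2$, this is at most $C_\delta\,\mu^{-1}\psi^2$. For $|x-1|<\delta/2$ we have $b\ge\varepsilon\delta/2$, so it is at most $C_\delta\,\psi^q$. We apply \eqref{eq:ehrling} to the regional space on $A$, with the norm of $L^2(A,\mu^{-1}\dd x)$, and obtain
$$
C_\delta\int_A\psi^q\dd x\le\Lambda^{-1}\iint_{A^2}|D\psi|^qK\dd x\dd y+CY^{q/2}.
$$
Thus \eqref{eq:Y} gives $Y'\le C(Y+Y^{q/2})$. Since $Y(\delta)=0$ and $q>2$, we conclude that $Y\equiv0$.

\smallskip
\textbf{Step 3: the limit $\delta\to0$.}
Let $\delta_n\to0$, and let $(u_n,w_n,0)$ be the solution given by Theorem~\ref{thm:main} for the datum $b(\delta_n)$. These data are bounded in $V$ and tend to $0$ in $H$. The derivation of \eqref{eq:bound} uses only the energy inequality and the first equation, so the same bound holds for $(u_n,w_n)$ on $[0,T]$, with $T\coloneqq\min\{1/(8C_0),1/8\}$. Lemma~\ref{lem:limit} applies, with $\Gamma_n=0$, and yields a solution $u$ on $(0,T)$ with datum $0$. By Step~2, $u_n(t)\ge b(t+\delta_n)$ in $(0,2)$. Hence $u(t)\ge b(t)$ in $(0,2)$ for $t\in(0,T]$, and $u\not\equiv0$. Theorem~\ref{thm:main} continues $u$ to a global solution.
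\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba}
{\sc N.~Abatangelo}, {\em A remark on nonlocal Neumann conditions for the fractional Laplacian}, Arch. Math., 114 (2020), pp.~699--708.

\bibitem{ABG}
{\sc H.~Abels, S.~Bosia, and M.~Grasselli}, {\em Cahn-Hilliard equation with nonlocal singular free energies}, Ann. Mat. Pura Appl., 194 (2015), pp.~1071--1106.

\bibitem{AT}
{\sc H.~Abels and Y.~Terasawa}, {\em Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn-Hilliard equations}, arXiv:2512.01545 (2025).

\bibitem{ASS}
{\sc G.~Akagi, G.~Schimperna, and A.~Segatti}, {\em Fractional Cahn-Hilliard, Allen-Cahn and porous medium equations}, J. Differential Equations, 261 (2016), pp.~2935--2985.

\bibitem{AGS}
{\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

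\bibitem{AFR}
{\sc A.~Audrito, J.-C. Felipe-Navarro, and X.~Ros-Oton}, {\em The Neumann problem for the fractional Laplacian: regularity up to the boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci., 24, pp.~1155--1222.

\bibitem{BF}
{\sc B.~Balzarotti and A.~Fanizza}, {\em Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal Neumann boundary conditions}, arXiv:2612.16381 (2026).

\bibitem{BBDG}
{\sc J.~Benedikt, V.~Bobkov, R.~N. Dhara, and P.~Girg}, {\em Nonuniqueness for fractional parabolic equations with sublinear power-type nonlinearity}, arXiv:2302.06363 (2023).

\bibitem{BGS}
{\sc A.~Bonfoh, M.~Grasselli, and G.~Schimperna}, {\em A doubly fractional Cahn-Hilliard equation with singular potential: regularity and the global attractor}, arXiv:2612.07038 (2026).

\bibitem{Brezis}
{\sc H.~Brezis}, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

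\bibitem{CH}
{\sc J.~W. Cahn and J.~E. Hilliard}, {\em Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys., 28 (1958), pp.~258--267.

\bibitem{CGS}
{\sc P.~Colli, G.~Gilardi, and J.~Sprekels}, {\em Well-posedness and regularity for a generalized fractional Cahn-Hilliard system}, Rend. Lincei Mat. Appl., 30 (2019), pp.~437--479.

\bibitem{DGL}
{\sc E.~Davoli, C.~Gavioli, and L.~Lombardini}, {\em Existence results for Cahn-Hilliard-type systems driven by nonlocal integrodifferential operators with singular kernels}, Nonlinear Anal., 248 (2024), 113623; arXiv:2401.15738.

\bibitem{DRV}
{\sc S.~Dipierro, X.~Ros-Oton, and E.~Valdinoci}, {\em Nonlocal problems with Neumann boundary conditions}, Rev. Mat. Iberoam., 33 (2017), pp.~377--416.

\bibitem{GL}
{\sc G.~Giacomin and J.~L. Lebowitz}, {\em Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Stat. Phys., 87 (1997), pp.~37--61.

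\bibitem{KNP}
{\sc N.~Kenmochi, M.~Niezg\'odka, and I.~Paw{\l}ow}, {\em Subdifferential operator approach to the Cahn-Hilliard equation with constraint}, J. Differential Equations, 117 (1995), pp.~320--356.

\bibitem{RS}
{\sc R.~Rossi and G.~Savar\'e}, {\em Gradient flows of non convex functionals in Hilbert spaces and applications}, ESAIM Control Optim. Calc. Var., 12 (2006), pp.~564--614.

\bibitem{Von}
{\sc Z.~Vondra\v{c}ek}, {\em A probabilistic approach to a non-local quadratic form and its connection to the Neumann boundary condition problem}, arXiv:1909.10687 (2019).

\end{thebibliography}

\end{document}
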